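\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\QBan}{G_{aut}^+}

\begin{document}

\title[Folded cube graphs via the demicube]{Quantum automorphisms of folded cube graphs via the demicube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L67 (Primary); 20G42, 05C25 (Secondary)}
\keywords{folded cube graphs, Clebsch graph, quantum automorphism groups, magic unitaries}

\begin{abstract}
We give a short, self-contained proof of Schmidt's theorem that the folded $n$-cube graph, $n$ odd, has quantum automorphism group $SO_n^{-1}$. We place the vertices on the demicube in $\R^n$ and write down the isomorphism and its inverse. The determinant relation is handled by positivity, and the preservation of edges by one identity for inner products.
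\end{abstract}

\maketitle

\section*{Introduction}

Following Bichon \cite{Bic} and Banica \cite{Ban}, one attaches to every finite graph a compact matrix quantum group, its quantum automorphism group. Banica, Bichon and Collins \cite{BBC} identified this quantum group as $O_n^{-1}$ for the hypercube, and in \cite{survey} they asked about the Clebsch graph. Schmidt \cite{Sch} settled the question by proving that the folded $n$-cube graph $FQ_n$ has quantum automorphism group $SO_n^{-1}$ whenever $n$ is odd; the Clebsch graph is $FQ_5$. Later, Gromada \cite{Gro} used intertwiners to obtain $PO_n^{-1}$ for all $n\neq 2,4$, which gives a second proof since $PO_n^{-1}\cong SO_n^{-1}$ for odd $n$.

This article contains a simpler proof of Schmidt's theorem (Theorem \ref{main}). Most of the work in \cite{Sch} goes into showing that $SO_n^{-1}$ acts on $FQ_n$. It takes two lemmas to rewrite the determinant relation, a cancellation lemma for products of arbitrary length, and a check that every eigenspace of the graph is invariant. We replace these steps by two observations. First, the quantum determinant is an average of self-adjoint unitaries, one for each vertex, so it equals $1$ only if all of them do (Lemma \ref{det}). Second, adjacency in $FQ_n$ can be read off from an inner product, and an orthogonal matrix preserves inner products even if its entries do not commute. This gives both the column relations of the magic unitary and its commutation with the adjacency matrix (Lemma \ref{act}). The commutation relations of $SO_n^{-1}$ are only ever applied to products of two generators. No coactions, antipodes or representation categories are needed, and no result of the papers above is assumed.

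Several ingredients come from earlier work. Our coordinates on the vertex set are Schmidt's elements $\tau_i$, and the idea of restricting to the eigenspace they span is from \cite{BBC,Sch}. Lemma \ref{quad} is the computation in the proof of \cite[Theorem 4.2]{BBC}, which we include in full. The link between isometric quantum actions on subsets of $\R^n$ and orthogonal matrices with noncommuting entries was established in general by Goswami \cite[Section 4]{Gos}. For the hypercube, an expanded form of the magic unitary \eqref{uformula} and the parity count that we use in Lemma \ref{det} appear in \cite[Section 3]{quizzy}. We have not found the positivity argument in the literature on this problem.

\section{Preliminaries}

All $C^*$-algebras and $*$-homomorphisms are unital. We use freely that projections with sum $1$ are pairwise orthogonal, and that a sum of positive elements is zero only if every term is zero.

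\subsection{Quantum automorphism groups of finite graphs}

A compact matrix quantum group $G$ in the sense of Woronowicz \cite{Wor} consists of a $C^*$-algebra $C(G)$ and a square matrix $w$ whose entries generate $C(G)$, such that $w$ and $w^t$ are invertible and $\Delta(w_{ij})=\sum_k w_{ik}\otimes w_{kj}$ defines a $*$-homomorphism. An isomorphism of two such quantum groups is a $*$-isomorphism of their $C^*$-algebras which respects $\Delta$.

\begin{defn}[\cite{Ban}]
A square matrix over a $C^*$-algebra is a \emph{magic unitary} if its entries are projections and each row and each column has sum $1$. For a finite graph $\Gamma$ with adjacency matrix $\epsilon$, let $C(\QBan(\Gamma))$ be the universal $C^*$-algebra generated by the entries of a magic unitary $u$, indexed by the vertices, with $u\epsilon=\epsilon u$. The resulting compact matrix quantum group $\QBan(\Gamma)$ is the \emph{quantum automorphism group} of $\Gamma$.
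\end{defn}

\subsection{The demicube}

From now on $n\geq 3$ is odd. (For $n=1$, both $C^*$-algebras in Theorem \ref{main} are $\C$.) The \emph{demicube} is the set of row vectors
\begin{align*}
V=\{x\in\{\pm1\}^n \mid x_1\cdots x_n=1\}\subset\R^n.
\end{align*}
It has $N=2^{n-1}$ elements. We write $\langle x,y\rangle=\sum_i x_iy_i$, and $x_S=\prod_{i\in S}x_i$ for $S\subset[n]=\{1,\dots,n\}$.

\begin{lem}\label{mon}
The sum $\sum_{x\in V}x_S$ equals $N$ if $S=\emptyset$ or $S=[n]$, and $0$ otherwise. The functions $x\mapsto x_S$ with $|S|$ even form an orthogonal basis of $\C^V$.
\end{lem}

\begin{proof}
If $S=\emptyset$ or $S=[n]$, then $x_S=1$ on $V$. Otherwise, reversing one sign inside $S$ and one outside $S$ permutes $V$ and negates $x_S$, so the sum vanishes. For distinct sets $S,S'$ of even size we have $x_Sx_{S'}=x_{S\triangle S'}$, where $S\triangle S'$ is nonempty and of even size, hence different from $[n]$. So we have $N$ nonzero orthogonal functions on $N$ points.
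\end{proof}

Let $T$ be the $V\times[n]$ matrix with entries $T_{xi}=x_i$. Since $x_i=x_{[n]\setminus\{i\}}$ on $V$, the columns of $T$ are exactly the basis functions with $|S|=n-1$. In particular,
\begin{align}
T^tT=N\cdot 1.\label{TT}
\end{align}

\section{The quantum group $SO_n^{-1}$}

We recall the presentation used in \cite{Sch}, and then express its relations in terms of the demicube.

\begin{defn}
The compact matrix quantum group $SO_n^{-1}$ is given by the universal $C^*$-algebra $C(SO_n^{-1})$ generated by the entries of an $n\times n$ matrix $a$ subject to
\begin{align}
&a_{ij}=a_{ij}^*,\label{R1}\\
&\sum_{k}a_{ik}a_{jk}=\sum_k a_{ki}a_{kj}=\delta_{ij},\label{R2}\\
&a_{ij}a_{ik}=-a_{ik}a_{ij},\quad a_{ji}a_{ki}=-a_{ki}a_{ji} &&(j\neq k),\label{R3}\\
&a_{ij}a_{kl}=a_{kl}a_{ij} &&(i\neq k,\ j\neq l),\label{R4}\\
&\sum_{\sigma\in S_n}a_{\sigma(1)1}\cdots a_{\sigma(n)n}=1.\label{R5}
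\end{align}
\end{defn}

In the next two lemmas, $a$ is any $n\times n$ matrix with self-adjoint entries in a $C^*$-algebra. For $x\in V$, the row vector $xa$ has the entries $(xa)_j=\sum_i x_ia_{ij}$. By a \emph{sign vector} we mean a tuple of commuting self-adjoint elements, each with square $1$.

\begin{lem}\label{quad}
Relations \eqref{R2}--\eqref{R4} hold if and only if $xa$ and $xa^t$ are sign vectors for all $x\in V$.
\end{lem}

\begin{proof}
We have
\begin{align*}
(xa)_j(xa)_l=\sum_i a_{ij}a_{il}+\sum_{i<k}x_ix_k\,(a_{ij}a_{kl}+a_{kj}a_{il}).
\end{align*}
By Lemma \ref{mon} we may compare the coefficients of $1$ and of the $x_ix_k$. Thus $xa$ is a sign vector for all $x\in V$ if and only if
\begin{align}
&\sum_i a_{ij}^2=1, && a_{ij}a_{kj}=-a_{kj}a_{ij} &&(i\neq k),\label{sq}\\
&\sum_i[a_{ij},a_{il}]=0, && [a_{ij},a_{kl}]=[a_{il},a_{kj}] &&(i\neq k,\ j\neq l).\label{comm}
\end{align}
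These equations follow from \eqref{R2}--\eqref{R4}, and the latter relations are invariant under transposition. This proves one direction.

Conversely, assume \eqref{sq} and \eqref{comm} for both $a$ and $a^t$. From \eqref{sq} we obtain \eqref{R3} and the case $i=j$ of \eqref{R2}. By \eqref{R3}, the first equation of \eqref{comm} becomes $2\sum_i a_{ij}a_{il}=0$, and likewise for $a^t$, which completes \eqref{R2}. The second equation of \eqref{comm} for $a^t$ reads $[a_{ij},a_{kl}]=[a_{kj},a_{il}]$. Adding it to the one for $a$ gives $2[a_{ij},a_{kl}]=0$, which is \eqref{R4}.
\end{proof}

The following lemma is the only place where we deal with the determinant.

\begin{lem}\label{det}
Suppose that $xa$ is a sign vector for all $x\in V$, and put $p(x)=(xa)_1\cdots(xa)_n$. Then Relation \eqref{R5} holds if and only if $p(x)=1$ for all $x\in V$.
\end{lem}

\begin{proof}
Expand
\begin{align*}
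p(x)=\sum_{i_1,\dots,i_n}x_{i_1}\cdots x_{i_n}\,a_{i_11}\cdots a_{i_nn}.
\end{align*}
Here $x_{i_1}\cdots x_{i_n}=x_S$, where $S$ is the set of values taken an odd number of times by $i_1,\dots,i_n$. As $n$ is odd, $S$ is not empty, and $S=[n]$ precisely when $(i_1,\dots,i_n)$ is a permutation. Lemma \ref{mon} therefore gives
\begin{align*}
1-\sum_{\sigma\in S_n}a_{\sigma(1)1}\cdots a_{\sigma(n)n}=\frac1N\sum_{x\in V}\bigl(1-p(x)\bigr).
\end{align*}
Each $p(x)$ is a self-adjoint unitary, so $1-p(x)\geq0$. Hence the right hand side is zero if and only if all its terms are.
\end{proof}

\section{Quantum automorphism groups of folded cube graphs}

\subsection{The graph $FQ_n$ on the demicube}

\begin{defn}
The vertices of the \emph{folded $n$-cube graph} $FQ_n$ are the words $z\in\{0,1\}^{n-1}$. The neighbours of $z$ arise by changing either one letter or all letters of $z$.
\end{defn}

With $|z|=z_1+\dots+z_{n-1}$, consider the map
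\begin{align*}
z\mapsto(-1)^{|z|}\bigl((-1)^{z_1},\dots,(-1)^{z_{n-1}},1\bigr).
\end{align*}
It is injective, and it takes values in $V$ because $n+1$ is even, so it is a bijection onto $V$. Changing the $i$-th letter of $z$ reverses all signs of the image except the $i$-th. Changing all letters keeps the parity of $|z|$ and reverses all signs except the $n$-th. We may thus take $V$ as the vertex set of $FQ_n$, two vertices being adjacent when they agree in exactly one coordinate. For the adjacency matrix $\epsilon$ this means
\begin{align}
\epsilon_{xy}=1\iff\langle x,y\rangle=2-n.\label{adj}
\end{align}

\begin{lem}\label{gram}
The matrix $TT^t$ is a polynomial in $\epsilon$.
\end{lem}

\begin{proof}
Let $|S|$ be even, and let $y$ be the neighbour of $x$ with $y_i=x_i$. Then $y_S=-x_S$ if $i\in S$, and $y_S=x_S$ otherwise. Summing over $i$, we see that the basis function $x\mapsto x_S$ is an eigenvector of $\epsilon$ with eigenvalue $n-2|S|$. So the eigenspace for $2-n$ is spanned by the basis functions with $|S|=n-1$, that is, by the columns of $T$. By \eqref{TT}, the orthogonal projection onto it is $\frac1NTT^t$. Being a spectral projection of the real symmetric matrix $\epsilon$, it is a polynomial in $\epsilon$.
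\end{proof}

\subsection{The quantum automorphism group of $FQ_n$}

We pass between $n\times n$ matrices $a$ and $V\times V$ matrices $u$ by means of the formulas
\begin{align}
u_{xy}&=\prod_{j=1}^n\frac{1+y_j\,(xa)_j}{2},\label{uformula}\\
a&=\frac1N\,T^tuT.\label{aformula}
\end{align}
We begin with the passage from $a$ to $u$.

\begin{lem}\label{act}
Let $a$ be a matrix over a $C^*$-algebra satisfying \eqref{R1}--\eqref{R5}, and define $u$ by \eqref{uformula}. Then $u$ is a magic unitary, $u\epsilon=\epsilon u$, and \eqref{aformula} holds.
\end{lem}

\begin{proof}
Fix $x\in V$, and for the moment use \eqref{uformula} for all $y\in\{\pm1\}^n$. Since $xa$ is a sign vector by Lemma \ref{quad}, the $u_{xy}$ are projections with sum $1$, and
\begin{align}
(xa)_j\,u_{xy}=u_{xy}\,(xa)_j=y_j\,u_{xy}.\label{eig}
\end{align}
By Lemma \ref{det} we get $u_{xy}=p(x)u_{xy}=y_1\cdots y_n\,u_{xy}$, so $u_{xy}=0$ for $y\notin V$. Hence the rows of $u=(u_{xy})_{x,y\in V}$ have sum $1$. Summing \eqref{eig} over $y\in V$ gives $Ta=uT$, and \eqref{aformula} follows from \eqref{TT}.

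For $x,x'\in V$, Relation \eqref{R2} yields
\begin{align*}
\sum_j(xa)_j(x'a)_j=\sum_{i,k}x_ix'_k\sum_ja_{ij}a_{kj}=\langle x,x'\rangle.
\end{align*}
Multiply by $u_{xy}$ from the left and by $u_{x'y'}$ from the right. By \eqref{eig}, the result is $\langle y,y'\rangle\,u_{xy}u_{x'y'}=\langle x,x'\rangle\,u_{xy}u_{x'y'}$. Therefore
\begin{align}
u_{xy}u_{x'y'}=0\qquad\text{unless}\qquad\langle x,x'\rangle=\langle y,y'\rangle.\label{key}
\end{align}
For $y=y'$ and $x\neq x'$, this says that the projections in each column are pairwise orthogonal. So each of the $N$ column sums is at most $1$. Their total is $N$, as we see by summing along rows, and thus each of them equals $1$.

Finally, \eqref{adj} and \eqref{key} give $\epsilon_{yy'}u_{xy}u_{x'y'}=\epsilon_{xx'}u_{xy}u_{x'y'}$. Summing over $x'$ and $y$, and using that columns and rows have sum $1$, we obtain $(u\epsilon)_{xy'}=(\epsilon u)_{xy'}$.
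\end{proof}

Next comes the passage from $u$ to $a$.

\begin{lem}\label{back}
Let $u$ be a magic unitary over a $C^*$-algebra $A$ with $u\epsilon=\epsilon u$, and define $a$ by \eqref{aformula}. Then $a$ satisfies \eqref{R1}--\eqref{R5}, $Ta=uT$, and \eqref{uformula} holds.
\end{lem}

\begin{proof}
The entries $a_{ij}=\frac1N\sum_{x,y}x_iy_j\,u_{xy}$ are self-adjoint. By Lemma \ref{gram} and \eqref{TT},
\begin{align*}
Ta=\tfrac1N\,TT^tuT=\tfrac1N\,uTT^tT=uT,
\end{align*}
that is, $(xa)_j=\sum_yy_j\,u_{xy}$. Since row $x$ of $u$ consists of orthogonal projections with sum $1$, the map
\begin{align*}
C(V)\to A,\qquad f\mapsto\sum_{y\in V}f(y)\,u_{xy}
\end{align*}
is a $*$-homomorphism, and it sends the $j$-th coordinate function to $(xa)_j$. The coordinate functions form a sign vector with product $1$, hence so does $xa$. The indicator function of $y$ is $y'\mapsto\prod_j\frac12(1+y_jy'_j)$, and taking its image gives \eqref{uformula}.

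As $\epsilon$ is symmetric, $u^t$ is again a magic unitary commuting with $\epsilon$, and \eqref{aformula} turns it into $a^t$. So $xa^t$ is a sign vector as well. Lemmas \ref{quad} and \ref{det} now give \eqref{R2}--\eqref{R5}.
\end{proof}

Together, the two lemmas prove the theorem.

\begin{thm}[Schmidt \cite{Sch}]\label{main}
Let $n$ be odd. Then $\QBan(FQ_n)$ and $SO_n^{-1}$ are isomorphic compact quantum groups.
\end{thm}

\begin{proof}
By Lemmas \ref{act} and \ref{back} and the universal properties, \eqref{uformula} defines a $*$-homomorphism $C(\QBan(FQ_n))\to C(SO_n^{-1})$, and \eqref{aformula} defines one in the opposite direction. By the last assertion of each lemma, both compositions fix the generators. We may thus identify the two $C^*$-algebras. Using $uT=Ta$, the comultiplication $\Delta$ of $\QBan(FQ_n)$ satisfies
\begin{align*}
\Delta(a_{ij})&=\frac1N\sum_{x,x'}x_i\,u_{xx'}\otimes\sum_yu_{x'y}\,y_j\\
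&=\frac1N\sum_{x,x'}x_i\,u_{xx'}\otimes\sum_kx'_k\,a_{kj}
=\sum_ka_{ik}\otimes a_{kj},
\end{align*}
so it agrees with the comultiplication of $SO_n^{-1}$.
\end{proof}

\begin{rem}~
\begin{itemize}
\item[(i)] Write $\tau_1,\dots,\tau_n$ for the coordinate functions on $V$. The equation $uT=Ta$ says that the action $e_y\mapsto\sum_xe_x\otimes u_{xy}$ on $C(V)$ sends $\tau_j$ to $\sum_i\tau_i\otimes a_{ij}$. So our isomorphism is the one found in \cite{Sch}.
\item[(ii)] For $n=5$ we recover $SO_5^{-1}$ as the quantum automorphism group of the Clebsch graph. For $n=3$ the graph is $K_4$, and we recover the isomorphism $S_4^+\cong SO_3^{-1}$ of Banica and Bichon \cite{4points}.
\end{itemize}
\end{rem}

\end{document}
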